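\documentclass{article}

\usepackage[a4paper,outer=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{structtheorem}{Theorem \ref{thm:struct}}
\newtheorem*{colourtheorem}{Theorem \ref{thm:colour}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Decomposing and colouring locally out-transitive\\ oriented graphs: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An oriented graph is locally out-transitive if each of its out-neighbourhoods is a transitive tournament. Aboulker, Aubian and Charbit proved that a strong oriented graph of this kind splits into strong parts whose contraction is in-round. They deduced that it has an acyclic $2$-colouring, in which any prescribed transitive subtournament can be made monochromatic. We give short, self-contained and mutually independent proofs of these two theorems. The decomposition comes from a single extremal choice. The colouring comes from splitting off one explicitly defined set of vertices, and uses no structure theorem and no contraction.
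\end{abstract}

\section{Introduction}

All digraphs considered here are finite \emph{oriented graphs}: they have no loops, no parallel arcs and no \emph{digons} (pairs of opposite arcs). Paths and cycles are directed. Let $D=(V,A)$ be an oriented graph. We write $x\to y$ when $xy\in A$, and for $x\in V$ and $X\subseteq V$ we set
\[
x^+=\{y : x\to y\},\qquad x^-=\{y : y\to x\},\qquad X^+=\Big(\bigcup_{x\in X}x^+\Big)\setminus X .
\]
A set $X$ of vertices is identified with the subdigraph $D[X]$ that it induces. It is \emph{strong} if it is non-empty and contains a path from each of its vertices to each other one. It is a \emph{tournament} if its vertices are pairwise adjacent, and a \emph{transitive tournament} if moreover it has no cycle. The arcs of a non-empty transitive tournament order it linearly, from its \emph{source} to its \emph{sink}. We call $D$ \emph{locally out-transitive} if $x^+$ is a transitive tournament for every $x\in V$. This property passes to induced subdigraphs.

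The \emph{contraction} of a partition of $V$ is the digraph whose vertices are the parts, with an arc from $X$ to $Y$ whenever $X^+$ meets $Y$. Given a cyclic order, $]x,y[$ is the set of elements met strictly between $x$ and $y$ when going forward from $x$. An oriented graph is \emph{in-round} if its vertices have a cyclic order in which $x\to y$ implies $z\to y$ for all $z\in\,]x,y[$.

\medskip

The study of digraphs whose neighbourhoods resemble tournaments goes back to Bang-Jensen~\cite{B90}. Huang~\cite{H92} described, by means of a cyclic order, the connected oriented graphs in which all in- and out-neighbourhoods are transitive tournaments. Local characterizations of strong in-round oriented graphs were then given by Li, Zhang and Meng~\cite{LZM08} and by Aboulker, Aubian and Charbit~\cite{AAC}. The main structural theorem of~\cite{AAC} reduces every strong locally out-transitive oriented graph to an in-round one.

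We state that theorem together with the additional information that its original proof provides (Theorem~2.3 and Claim~2.5 of~\cite{AAC}). As in~\cite{AAC}, a \emph{hub} is a strong set contained in the in-neighbourhood of some vertex. As in~\cite{S23}, a non-empty set $X$ is an \emph{out-module} if $X^+\subseteq x^+$ for every $x\in X$.

\begin{structtheorem}[\cite{AAC}]
Let $D$ be a strong locally out-transitive oriented graph with at least two vertices. Then its vertex set has a partition into at least three strong out-modules whose contraction is a strong in-round oriented graph. The parts are exactly the maximal hubs of $D$.
\end{structtheorem}

Its principal application in~\cite{AAC} is the following result (Theorem~3.3 there), which settles a conjecture of Aboulker, Charbit and Naserasr~\cite{ACN21}. Steiner~\cite{S23} independently proved that two acyclic sets suffice.

\begin{colourtheorem}[\cite{AAC}]
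Let $D$ be a locally out-transitive oriented graph and let $T$ be a possibly empty transitive tournament in $D$. Then the vertex set of $D$ is the union of two disjoint acyclic sets, one of which contains $T$.
\end{colourtheorem}

Our contribution is a simpler proof of each theorem. Neither proof relies on an outside result.

In~\cite{AAC}, the decomposition is obtained by showing in turn that maximal hubs are out-modules, that they are disjoint, that their contraction is again locally out-transitive, and that it has no hub with more than one vertex. The characterization of in-round oriented graphs, a separate theorem, is then applied. In Section~\ref{sec:dec} we take a partition into strong out-modules with as few parts as possible, but at least two, and read the cyclic order off it directly.

The colouring in~\cite{AAC} is built on the decomposition: the in-round contraction is coloured first, and this colouring is lifted through the hubs. Steiner's proof is an induction supported by four lemmas, on contracting out-modules, adding arcs, finding out-modules inside an in-neighbourhood, and entering an out-module in two steps. The proof in Section~\ref{sec:col} uses no hubs, modules or cyclic orders, and its only operation is passing to an induced subdigraph. It can be read without Section~\ref{sec:dec}.

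\begin{remark}
Several ingredients come from earlier work. Steiner~\cite[Section~2]{S23} maps each vertex to the source of its out-neighbourhood, observes that the cycles of this map are out-modules, and contracts them. A similar map proves the in-round characterization in~\cite{AAC}. Section~\ref{sec:dec} applies this idea to the parts of a coarsest partition. In Section~\ref{sec:col}, the induction hypothesis with a prescribed tournament is that of~\cite{AAC}, and the step that carries an arc around a cycle is the argument of~\cite[Lemma~2.4]{AAC}. Splitting off a set so that every crossing cycle sees two colours is also the principle behind the nice sets of~\cite{ACN21}. The set used here, constructed in Lemma~\ref{lem:split}, is new as far as we know.
\end{remark}

\section{Decomposing into strong out-modules}\label{sec:dec}

\begin{theorem}\label{thm:struct}
Let $D$ be a strong locally out-transitive oriented graph with at least two vertices. Then its vertex set has a partition into at least three strong out-modules whose contraction is a strong in-round oriented graph. The parts are exactly the maximal hubs of $D$.
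\end{theorem}

\begin{proof}
Among the partitions of $V$ into at least two strong out-modules (the singletons form one), choose one with the fewest parts. For each part $X$, the set $X^+$ is non-empty and lies in an out-neighbourhood, so it is a transitive tournament. Let $f(X)\neq X$ be the part containing its source. The source has an arc to every other vertex of $X^+$, so
\begin{equation}\label{eq:push}
X^+\setminus f(X)\ \subseteq\ f(X)^+ .
\end{equation}

Iterating $f$, we find distinct parts $X_1,\dots,X_k$, with $k\ge2$, such that $f(X_i)=X_{i+1}$ for all $i$ modulo $k$. Their union $U$ is strong. It is also an out-module, since a vertex of $U^+$ lies in some $X_i^+$, and hence in all of them by~\eqref{eq:push}. If $U\ne V$, merging $X_1,\dots,X_k$ would contradict the choice of the partition. So $U=V$, and the contraction is strong, with Hamiltonian cycle $X_1\cdots X_k$.

The contraction has no digon: if $u\in X_i\cap X_j^+$ and $v\in X_j\cap X_i^+$, then $u\to v$ and $v\to u$, as the parts are out-modules. In particular $k\geq 3$. It is in-round: if $v\in X_j\cap X_i^+$, then~\eqref{eq:push} places $v$ successively in $X_{i+1}^+,\dots,X_{j-1}^+$. This proves the first assertion.

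Each part $X$ is a hub, as $X\subseteq z^-$ for any $z\in X^+$. It remains to see that each hub $H\subseteq z^-$ lies inside a part. Rotate the indices so that $z\in X_k$. If $H$ meets two parts then, being strong, it has an arc from some $X_i$ to a vertex $v\in X_j$ with $1\le j<i\le k$. By~\eqref{eq:push} we get $v\in X_k^+\subseteq z^+$, contradicting $v\in z^-$.
\end{proof}

The arcs between two parts are now as described in~\cite[Claim~2.5]{AAC}. If $X_i^+$ meets $X_j$, they are precisely all the arcs from $X_i$ to the transitive tournament $X_i^+\cap X_j$.

\section{Acyclic colourings without the decomposition}\label{sec:col}

A vertex colouring is \emph{acyclic} if no cycle is monochromatic. The least number of colours in such a colouring is the \emph{dichromatic number} of Neumann-Lara~\cite{NL82}. While looking for a directed version of the Gy\'arf\'as--Sumner conjecture, Aboulker, Charbit and Naserasr~\cite{ACN21} conjectured that two colours suffice when there is no directed triangle and every out-neighbourhood is a tournament. Such oriented graphs are locally out-transitive, so the conjecture is a case of the next theorem.

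\begin{theorem}\label{thm:colour}
Let $D$ be a locally out-transitive oriented graph and let $T$ be a possibly empty transitive tournament in $D$. Then the vertex set of $D$ is the union of two disjoint acyclic sets, one of which contains $T$.
\end{theorem}

We shall cut $D$ in two, with one transitive tournament on each side, so that every cycle crossing the cut meets both tournaments. Induction then lets us give these tournaments opposite colours.

\begin{lemma}\label{lem:split}
Let $D$ be a strong locally out-transitive oriented graph with at least two vertices, let $x$ be a vertex, and let $y$ be the sink of $x^+$. There is a non-empty set $B$, disjoint from $\{x\}\cup x^+$, such that every cycle meeting both $B$ and $V\setminus B$ meets both $y^+\cap B$ and $x^+$.
\end{lemma}

\begin{proof}
Note that $x\notin y^+$. Let $W$ be the set of vertices of $D-y^+$ from which $x$ can be reached in $D-y^+$, including $x$ itself, and define
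\[
B=\{v\in V\setminus y^- \ :\ v\text{ has an out-neighbour in }W\}.
\]
Since $W\cap y^+=\emptyset$, we have $y\notin B$. Thus $B$ is disjoint from $\{y\}\cup y^-$, which contains $\{x\}\cup x^+$. As $D$ is strong, there is a path from $y^+$ to $x$. The first vertex of a shortest such path is in $B$, so $B\neq\emptyset$.

Let $C$ be a cycle meeting $B$ and $V\setminus B$, and let $ab$ be an arc of $C$ with $a\notin B$ and $b\in B$. By the definition of $B$,
\begin{equation}\label{eq:a}
\text{if $a$ has an out-neighbour in $W$, then $a\to y$.}
\end{equation}

\emph{The cycle $C$ meets $y^+\cap B$.} Suppose $b\notin y^+$. Since $b$ has an out-neighbour in $W$, it is then itself in $W$, and~\eqref{eq:a} gives $a\to y$. But $b\notin\{y\}\cup y^-\cup y^+$, so $b$ and $y$ are distinct non-adjacent vertices of $a^+$, a contradiction. Hence $y\to b$.

\emph{The cycle $C$ meets $x^+$.} Suppose not. As $b\in B$, there is a path from $b$ to $x$ whose vertices after $b$ are all in $W$. Now $b$ has an out-neighbour on $C$ and $x$ has none. So this path has an arc $uz$ such that $u$ has an out-neighbour $c$ on $C$ and $z$ has none. In particular $z\in W$ and $z$ is not on $C$. The vertices $c,z\in u^+$ are adjacent, so $c\to z$. If $c'$ follows $c$ on $C$, then $c',z\in c^+$, so likewise $c'\to z$, and so on around $C$. Thus $a\to z$ and $b\to z$, and~\eqref{eq:a} gives $a\to y$. The transitive tournament $a^+$ therefore contains the path $y\to b\to z$. This forces $z\in y^+$, contradicting $z\in W$.
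\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
We show by induction on $|V|$ that $D$ has an acyclic colouring with colours $1$ and $2$ in which $T$ has colour $1$. (The two colours can of course be exchanged.) This is clear if $|V|\le 1$. If $D$ is not strong, colour each strong component $K$ so that $T\cap K$ has colour $1$.

Otherwise, let $x$ be the source of $T$, or any vertex if $T$ is empty. Then $\{x\}\cup x^+$ is a transitive tournament containing $T$. Take $y$ and $B$ as in Lemma~\ref{lem:split}. By induction, colour $D-B$ acyclically so that $\{x\}\cup x^+$ has colour $1$, and colour $D[B]$ acyclically so that the transitive tournament $y^+\cap B$ has colour $2$. No cycle within one side is monochromatic, and by the lemma every other cycle sees both colours.
\end{proof}

\section{Perspectives}

The proof of Theorem~\ref{thm:colour} is also a simple algorithm. Each step computes either the strong components or the set $B$, the latter by one backward search from $x$. A step takes linear time and splits the current vertex set into smaller non-empty sets. For $n$ vertices and $m$ arcs, the colouring is thus found in time $O(n(n+m))$.

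A \emph{hero} is a tournament $H$ such that the $H$-free tournaments have bounded dichromatic number~\cite{hero}. It is asked in~\cite{AAC} whether, for every hero $H$, the dichromatic number stays bounded on $H$-free oriented graphs whose out-neighbourhoods are tournaments, that is, which have no induced out-star with two leaves. The analogous statement for stars with three leaves fails already when $H$ is the directed triangle~\cite{AK26}. We do not address this question, but note that Lemma~\ref{lem:split} uses transitivity only twice: to choose $y$, and in its last step. Everywhere else it needs only that out-neighbourhoods are tournaments, so it would be worth looking for a version of the lemma in that wider setting.

\end{document}
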